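\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Ternary cyclotomic coefficients]{Limit profiles and mean values of ternary cyclotomic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all limit distributions of the normalized coefficients $a_{pqr}(m)/p$ of ternary cyclotomic polynomials as the least prime $p$ tends to infinity. This gives exact variational formulas for the optimal constants in the bounds on the quadratic mean and on the mean absolute value of the coefficients. We show that both constants are algebraic, and we improve Bzd\k{e}ga's lower and upper estimates for each of them.
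\end{abstract}

\subjclass[2010]{11B83, 11C08}

\keywords{ternary cyclotomic polynomial, sum of squares of coefficients, length of a polynomial, limit distribution, Fej\'er kernel}

\maketitle

\section{Introduction and earlier results}

Let $n=p_1\ldots p_k$, where $2<p_1<\ldots<p_k$ are primes, and let $a_n(m)$ be the coefficient of $z^m$ in the cyclotomic polynomial $\Phi_n(z)$. Four standard measures of its size are
\begin{align*}
A_n&=\max_m|a_n(m)|, & S_n&=\sum_m|a_n(m)|,\\
Q_n&=\sum_ma_n(m)^2, & L_n&=\max_{|z|=1}|\Phi_n(z)|.
\end{align*}
Bateman, Pomerance and Vaughan \cite{BPV} showed that $A_n\le M_n$, where $M_n=\prod_{j\le k-2}p_j^{2^{k-j-1}-1}$, and Bzd\k{e}ga \cite{Bz-Beiter} showed that this order of magnitude is attained. Following \cite{Bz}, we denote by $\B_k$, $\B_k^\Sigma$, $\B_k^\square$, $\B_k^\circ$ the upper limits, as $p_1\to\infty$, of
$$\frac{A_n}{M_n},\qquad \frac{S_n/n}{M_n},\qquad \frac{\sqrt{Q_n/n}}{M_n},\qquad \frac{L_n/n}{M_n},$$
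respectively.

All four constants are known for $k=2$, see \cite{Bz}. In the ternary case we write $n=pqr$ with $p<q<r$, so that $M_n=p$. Gallot and Moree \cite{GM} proved that $\B_3\ge\frac23$. The opposite inequality was proved by Juran, Moree, Riekert, Schmitz and V\"ollmecke \cite{JMRSV}, who completed an argument of Zhao and Zhang. Bzd\k{e}ga \cite{Bz} obtained $\B_3^\circ=1/\pi^2$. For the other two constants, the best estimates we know of are those of \cite[Theorem 2]{Bz}:
\begin{gather*}
0.1240<\frac{\sqrt{3/2}}{\pi^2}\le\B_3^\square\le\sqrt{1/12}<0.2887,\\
0.1013<\frac1{\pi^2}\le\B_3^\Sigma<0.2731.
\end{gather*}
These two constants are the subject of this paper.

\section{Main results}

Let $\T=\R/\Z$. For a closed subgroup $G\subset\T^2$, let $G^+\subset\T$ be its image under $(u,v)\mapsto u+v$. Let $\eta=(\eta_1,\eta_2)\in\R^2$. We call the pair $(G,\eta)$ \emph{admissible} if one of the following holds:
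\begin{itemize}
\item $G^+=\T$;
\item $G$ is finite and cyclic and, with $N=|G^+|$, the number $N(\eta_1+\eta_2)$ is a nonzero integer coprime to $N$.
\end{itemize}
Let $\nu_{G,\eta}$ be the distribution of $g+\tau\eta$, where $g\in G$ and $\tau\in[0,1]$ are uniform and independent. For an admissible pair and $x,y\in\T$ put
$$\mu=(\delta_0-\delta_{(x,0)})*(\delta_0-\delta_{(0,y)})*\nu_{G,\eta},\qquad H(t,u,v)=(1_{\Delta_t}*\mu)(u,v),$$
where $0\le t<1$ and $\Delta_t=\{(u,v)\in\T^2:\{u\}+\{v\}\le t\}$. We call $H$ a \emph{profile} and regard it as a function on the probability space $\T^3$.

\begin{theorem}\label{t:law}
Let $D_n=\frac1n\sum_{0\le m<n}\delta_{a_n(m)/p}$. A probability measure on $\R$ is the weak limit of $D_n$ along some sequence of $n=pqr$ with $p\to\infty$ if and only if it is the distribution of a profile.
\end{theorem}

This determines both constants. Put $s(t)=|\sin\pi t|$ and
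$$K(t)=\left(\frac{\sin\pi t}{\pi t}\right)^2,\qquad W(b,c)=\frac1{b^2c^2}+\frac1{b^2(b-c)^2}+\frac1{c^2(b-c)^2}.$$

\begin{theorem}\label{t:exact}
The following formulas hold.
\begin{itemize}
\item[(i)] $\B_3^\Sigma=\max\|H\|_1$ and $\B_3^\square=\max\|H\|_2$, where $H$ runs over all profiles. Both maxima are attained, and both are algebraic numbers.
\item[(ii)] We have
$$(\B_3^\square)^2=\frac1{\pi^4}\max\sum_{\substack{c\equiv hb\ (\mathrm{mod}\ M)\\ bc(b-c)\ne0}}W(b,c)\,s(bx)^2s(cy)^2K\left(\frac{(1-\theta)b+\theta c}{N}\right),$$
where $N=M/\gcd(M,h-1)$. The maximum is over $h\in\{-1,2\}$, integers $1\le M\le13$, and real $x,y\in[0,\frac12]$, $|\theta|\le15$.
\end{itemize}
\end{theorem}

From these formulas we derive numerical bounds.

\begin{theorem}\label{t:num}
We have
\begin{itemize}
\item[(i)] $0.1909<\sqrt{7/192}<\B_3^\square<0.2164$,
\item[(ii)] $0.126<\B_3^\Sigma<0.1538$.
\end{itemize}
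\end{theorem}

Each of the two intervals is less than one sixth as long as the previous one. We have not located the maxima in Theorem \ref{t:exact}, and we do not obtain closed forms for them. We expect, but do not prove, that the maximum in (ii) occurs for $M=3$ and that $\B_3^\square\approx0.191$.

There is a by-product for higher orders. The proof of \cite[Theorem 3]{Bz} gives
$$\limsup_{k\to\infty}\B_k^{2^{-k}}\le(\B_3^\Sigma/30)^{1/32}\prod_{k\ge6}(1-1/k)^{2^{-k}},$$
so the constant $0.859125$ in that theorem may be replaced by $0.844$.

\section{Preliminaries}

The weights $W$ already appear in \cite{Bz}. There $Q_{pqr}$ is estimated by Parseval's identity, and the factor $\Phi_p(z)$ in the product formula for $\Phi_{pqr}(z)$ is bounded by $p$ at every peak. We keep this factor. In the limit it becomes the measure $\nu_{G,\eta}$, and admissibility prevents it from being large at many peaks at once.

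We write $e(t)=e^{2\pi it}$. The following properties of the Fej\'er kernel $K(t)=\int_{-1}^1(1-|\tau|)\cos(2\pi t\tau)\,d\tau$ are standard. Part (iii) comes from this integral and from $s(dt)\le d\,s(t)$.

\begin{proposition}\label{p:K}
The function $K$ is even and decreases on $[0,1]$. Moreover:
\begin{itemize}
\item[(i)] $K(t)<0.048$ for $|t|\ge1$.
\item[(ii)] $\sum_{k\in\Z}K(t+k)=1$, and the terms with $|t+k|\ge1$ add up to at most $1-8/\pi^2<0.19$.
\item[(iii)] $K''\ge-2\pi^2/3$. For integers $d\ge1$ we have $K(dt)\le K(t)$ and $1-K(dt)\le d^2(1-K(t))$.
\end{itemize}
\end{proposition}

We also need a consequence of Weil's bound for Kloosterman sums, see \cite{Sh}. Such estimates were applied to heights of $\Phi_{pqr}$ in \cite{CGMZ}.

\begin{proposition}\label{p:Kl}
Let $p$ be a prime, $p\nmid\gamma$, and let $I,I'\subset\{1,\ldots,p-1\}$ be intervals. The congruence $aa'\equiv\gamma\pmod p$ has $|I||I'|/p+O(p^{1/2+\epsilon})$ solutions in $I\times I'$, uniformly in $\gamma,I,I'$.
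\end{proposition}

To a pair $(G,\eta)$ we attach the group and the linear form
$$\Lambda=\{(b,c)\in\Z^2: bu+cv=0\text{ for all }(u,v)\in G\},\qquad \ell(b,c)=b\eta_1+c\eta_2.$$
Then $\widehat\nu_{G,\eta}(\chi)=\int_0^1e(-\tau\ell(\chi))\,d\tau$ for $\chi\in\Lambda$, and $\widehat\nu_{G,\eta}(\chi)=0$ otherwise. We call the vectors $(b,b)$ \emph{diagonal}. If the pair is admissible, then $\ell$ takes a nonzero integer value at every nonzero diagonal vector of $\Lambda$. Hence
$$\widehat\mu(b,c)=(1-e(-bx))(1-e(-cy))\,\widehat\nu_{G,\eta}(b,c)$$
vanishes whenever $bc(b-c)=0$. Integrating $e(-bu-cv)$ over $\Delta_t$, we obtain the $L^2$ expansion
\begin{equation}\label{e:F}
H=-\frac1{4\pi^2}\sum_{bc(b-c)\ne0}\widehat\mu(b,c)\left(\frac1{bc}+\frac{e(-bt)}{b(b-c)}+\frac{e(-ct)}{c(c-b)}\right)e(bu+cv).
\end{equation}
By Parseval's identity,
\begin{equation}\label{e:E}
\|H\|_2^2=\frac{2E}{\pi^4},\qquad E=\sum_{\substack{(b,c)\in\Lambda\\ c>b,\ bc\ne0}}W(b,c)\,s(bx)^2s(cy)^2K(\ell(b,c)).
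\end{equation}

\begin{lemma}\label{l:j}
When maximizing $\|H\|_1$ or $\|H\|_2$, we may assume that $\eta=0$ if $G$ is infinite, and that $\eta=\frac1N(1-\theta,\theta)$ with $\theta\in\R$ if $G$ is finite.
\end{lemma}

\begin{proof}
The measure $\nu_{G,\eta}$ is an average of translates of $\nu_{G,0}$. For a nonzero integer $j$ it is also an average of translates of $\nu_{G,\eta/j}$, and for finite $G$ we take $j=N(\eta_1+\eta_2)$. Averaging translates does not increase the norms.
\end{proof}

\section{Ternary polynomials: distribution of coefficients}

For $\omega\in\T^2$ put $\nu_{p,\omega}=\frac1p\sum_{0\le i<p}\delta_{i\omega}$. To $n=pqr$ we attach the point
$$\omega=(\omega_1,\omega_2)=\left(\overline{pr}/q,\ \overline{pq}/r\right),$$
where a bar denotes the inverse modulo the denominator. By the Chinese remainder theorem, in $\T$ we have
\begin{equation}\label{e:rec}
\omega_1+\omega_2=\frac1n-\frac{\overline{qr}}p,\qquad r\omega_1=\frac1{pq}-\frac{\overline q}p,\qquad q\omega_2=\frac1{pr}-\frac{\overline r}p.
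\end{equation}

\begin{lemma}\label{l:conv}
Suppose that $p\to\infty$, $r\omega_1\to x$, $q\omega_2\to y$, and $\nu_{p,\omega}\to\nu_{G,\eta}$ weakly, with $(G,\eta)$ admissible. Then $D_n$ tends to the distribution of the corresponding profile $H$.
\end{lemma}

\begin{proof}
As in \cite{Ba,Bz-Ternary}, we start from
$$\Phi_n(z)\equiv\frac{(1-z^r)(1-z^q)(1+z+\ldots+z^{p-1})}{(1-z^{qr})(1-z^{pr})(1-z^{pq})}\pmod{z^n}.$$
Let $0\le m<n$. A representation $m=aqr+bpr+cpq$ with integers $a,b,c\ge0$ forces $b/q=\{m\omega_1\}$ and $c/r=\{m\omega_2\}$. So it is unique, and it exists if and only if $m\omega\in\Delta_{m/n}$. In particular $|a_n(m)|\le2p$.

Put $f(t,u,v)=1_{\Delta_{\{t\}}}(u,v)$, $\xi=(1/n,\omega_1,\omega_2)\in\T^3$ and
$$\mu_n=(\delta_0-\delta_{r\xi})*(\delta_0-\delta_{q\xi})*\frac1p\sum_{0\le i<p}\delta_{i\xi}.$$
Then $a_n(m)/p=(f*\mu_n)(m\xi)$ for $p+q+r\le m<n$, that is, for all but $o(n)$ values of $m$. The measures $\mu_n$ have total variation at most $4$, and they tend weakly to $\mu$ placed on the subtorus $t=0$.

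The automorphism $(t,u,v)\mapsto(t-u-v,u,v)$ maps the group $\Gamma_n$ generated by $\xi$ onto $(\frac1p\Z\times\frac1q\Z\times\frac1r\Z)/\Z^3$. Hence $\Gamma_n$ becomes equidistributed in $\T^3$.

Choose a continuous $f_\epsilon$ with $\|f-f_\epsilon\|_1<\epsilon$. Since $|f-f_\epsilon|$ is Riemann integrable, its mean over $\Gamma_n$ is eventually less than $\epsilon$. Since $\mu_n$ is supported on $\Gamma_n$, the mean of $|(f-f_\epsilon)*\mu_n|$ over $\Gamma_n$ is then less than $4\epsilon$. Furthermore, $f_\epsilon*\mu_n\to f_\epsilon*\mu$ uniformly, and $\|f_\epsilon*\mu-H\|_1<4\epsilon$. Letting $\epsilon\to0$, we get $\int\phi\,dD_n\to\int\phi(H)$ for every Lipschitz function $\phi$.
\end{proof}

\begin{lemma}\label{l:orbit}
Consider sequences of primes $p\to\infty$ and points $\omega\in\T^2$ such that $\omega_1+\omega_2=\gamma/p+o(1/p)$, with integers $\gamma$ not divisible by $p$.
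\begin{itemize}
\item[(i)] Every such sequence has a subsequence along which $\nu_{p,\omega}\to\nu_{G,\eta}$ for an admissible pair $(G,\eta)$.
\item[(ii)] Every admissible pair with $G\ne\T^2$ arises in this way.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Part (i).} Let $\langle t\rangle\in[-\frac12,\frac12)$ represent $t\in\T$. Pass to a subsequence on which, for every $\chi\in\Z^2$, the numbers $p\langle\chi\cdot\omega\rangle$ either converge or tend to infinity in absolute value. The vectors $\chi$ of the first kind form a group $\Lambda$. The limit is additive on $\Lambda$, so it equals $\ell(\chi)=\chi\cdot\eta$ for some $\eta\in\R^2$. Let $G$ be the annihilator of $\Lambda$. Summing a geometric progression gives $\widehat\nu_{p,\omega}(\chi)\to\widehat\nu_{G,\eta}(\chi)$ for all $\chi$. It remains to check admissibility.

If $\Lambda$ has no nonzero diagonal vector, then $G^+=\T$. Otherwise its diagonal vectors are the multiples of $(N,N)$, where $N=|G^+|$. Then $j=\ell(N,N)$ is an integer, and $j\equiv N\gamma\pmod p$ for large $p$, so $j\ne0$. If $k$ divides $j$ and $N$, then $j/k\equiv(N/k)\gamma\pmod p$, which gives $(N/k,N/k)\in\Lambda$. Thus $\gcd(j,N)=1$.

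If now $\Lambda$ has rank one, then all nontrivial Fourier coefficients of the limit vanish, and the limit is $\nu_{\T^2,0}$. If $\Lambda$ has rank two, then $G$ is finite. Applying the definition of $\Lambda$ to a basis, we get $\omega=g+O(1/p)$ with a fixed $g\in G$, along a further subsequence. Every $\chi$ with $\chi\cdot g=0$ then lies in $\Lambda$, so $g$ generates $G$.

\medskip\noindent\emph{Part (ii).} Let $G$ be finite with generator $g$. Write $g_1+g_2=k/N$ and $j=N(\eta_1+\eta_2)$. Both $k$ and $j$ are coprime to $N$, so there are infinitely many primes $p>|j|$ with $N\mid pk+j$. For these primes take $\omega=g+\eta/p$ and $\gamma=(pk+j)/N$.

Let $G$ be infinite. Then $\Lambda=\Z k\chi$, where $k\ge1$ and $\chi$ is primitive and not diagonal. Choose $\omega$ with
$$\omega_1+\omega_2=\lfloor\sqrt p\rfloor/p,\qquad \chi\cdot\omega=1/k+\ell(\chi)/p.$$
The group constructed from this sequence in (i) has no nonzero diagonal vector, so its rank is at most one. It meets $\Z\chi$ exactly in $\Lambda$, and hence equals $\Lambda$. The limiting form agrees with $\ell$ on $\Lambda$.
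\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
By \eqref{e:rec} and Lemma \ref{l:orbit}(i), every sequence of $n$ with $p\to\infty$ has a subsequence to which Lemma \ref{l:conv} applies. This proves necessity.

Conversely, let a profile be given. If $G=\T^2$, then $H=0$, and the same profile comes from any other admissible pair with $x=0$. So we may take a sequence $(p,\omega',\gamma)$ from Lemma \ref{l:orbit}(ii). By Proposition \ref{p:Kl} there are $a,a'$ with $aa'\equiv-\gamma\pmod p$ and $(a/p,a'/p)\to(-x,-y)$.

Using Dirichlet's theorem, choose a prime $q>p^2$ with $aq\equiv1\pmod p$. Choose $b\not\equiv0\pmod q$ such that $b/q$ is within $1/q$ of $\omega_1'$. Then choose a prime $r>q$ with
$$a'r\equiv1\pmod p,\qquad bpr\equiv1\pmod q.$$
By \eqref{e:rec}, the point $\omega$ attached to $pqr$ satisfies $\omega=\omega'+o(1/p)$, $r\omega_1\to x$ and $q\omega_2\to y$. Hence $\nu_{p,\omega}$ and $\nu_{p,\omega'}$ have the same limit, and Lemma \ref{l:conv} applies.
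\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}(i)]
The measures $D_n$ are supported in $[-2,2]$, and
$$\frac{S_n}{np}=\int|t|\,dD_n(t),\qquad \frac{Q_n}{np^2}=\int t^2\,dD_n(t).$$
By weak compactness and Theorem \ref{t:law}, the two formulas hold and the maxima are attained.

To prove algebraicity, fix the group $G$ of a maximizer, normalized as in Lemma \ref{l:j}. If $G$ is finite, the parameters are $x,y\in[0,1]$ and $\theta$, which we confine to an interval with integer endpoints containing the maximizer. If $G$ is infinite, the parameters are just $x,y$. In that case $G$ is one-dimensional, because the maximum is positive, and so $\nu_{G,0}=\nu_{G_0,\eta}$ for a finite group $G_0$ and some $\eta\in\Z^2$.

In both cases, $H$ is on $[0,1)^3$ a finite rational combination of the lengths of the intervals
$$\{\tau\in[0,1]:(u,v)-P-\tau\eta\in\Delta_t\}.$$
Here $\Delta_t$ is viewed as a triangle in $\R^2$, and $P$ depends affinely on $x,y$, with rational coefficients. Fix the signs of $\eta_1$ and $\eta_2$. Then $H$ is affine on each cell of a finite arrangement of planes, and the coefficients of the planes and of the affine formulas are rational functions over $\mathbb Q$ of the parameters.

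Add to the arrangement the faces of the cube and the zero planes of these formulas. Partition the parameter set according to the signs of all minors of the coefficient matrix of the planes. On each part the arrangement has a fixed combinatorial type, and its vertices are rational functions of the parameters. Triangulating, we see that $\|H\|_1$ and $\|H\|_2^2$ are rational functions over $\mathbb Q$ on each part. Thus they are semialgebraic functions defined over $\mathbb Q$. By the Tarski--Seidenberg theorem \cite{BCR}, the maximum of such a function forms a one-point semialgebraic set defined over $\mathbb Q$, so it is algebraic.
\end{proof}

\section{Ternary polynomials: sum of squares}

We study the sum $E$ from \eqref{e:E}, normalized as in Lemma \ref{l:j}. Throughout this section $d=c-b$. For $M\ge0$ put
$$\Lambda(h,M)=\{(b,c):c-hb\in M\Z\}.$$
For $M\ge1$ this lattice corresponds to the cyclic group generated by $(-h/M,1/M)$, for which $N=M/\gcd(M,h-1)$ and $\ell=(b+d\theta)/N$.

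\begin{lemma}\label{l:low}
There is a profile with $E>7\pi^4/384$.
\end{lemma}

\begin{proof}
Take $\Lambda(2,3)$, $x=0.5$, $y=0.34$ and $\theta=0.15$. All terms of $E$ are nonnegative. Thirteen of them, rounded down, are:
$$\begin{array}{r|l|l}
b&c&\text{terms}\\ \hline
-1&1,4,7,10&0.95978,\ 0.08401,\ 0.03096,\ 0.01418\\
-1&13,16,19&0.00651,\ 0.00269,\ 0.00088\\
1&2,5,8,11&0.64263,\ 0.02421,\ 0.00329,\ 0.00035\\
-5&-4,-1&0.00290,\ 0.00375
\end{array}$$
Their sum is $1.77614$, while $7\pi^4/384=1.77568\ldots$
\end{proof}

By a \emph{point} we mean $(b,c)\in\Z^2$ with $d>0$ and $bc\ne0$. It lies in \emph{row} $d$ and has \emph{weight} $W(b,c)$. Its \emph{mass} is $K(\ell(b,c))$ if it belongs to $\Lambda$, and $0$ otherwise. Two points of $\Lambda$ in one row differ by a diagonal vector, so their values of $\ell$ differ by a nonzero integer. Proposition \ref{p:K}(ii) gives the rule on which all our upper bounds rest:

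\begin{quote}
\emph{In each row the masses add up to at most $1$, and the masses of the points with $|\ell|\ge1$ add up to less than $0.19$.}
\end{quote}

Exchanging the two coordinates of $\T^2$ preserves $E$. It acts on points by $(b,c)\mapsto(-c,-b)$ and replaces $\theta$ by $1-\theta$. We refer to this as the symmetry.

The weights are easy to order, since $W=2/(bc)^2+2/(bcd^2)$ decreases along a row as $|bc|$ grows, separately for each sign of $bc$. Put $V_1=\frac32$ and, for $d\ge2$,
$$V_d=W(-1,d-1)=\frac2{(d-1)^2}+\frac2{d^2}-\frac2{d(d-1)}.$$
The largest weight in row $d$ is $V_d$. In rows $1$ and $2$ it equals $\frac32$ and is attained only at
$$\chi_1=(1,2),\qquad\chi_2=(-2,-1),\qquad\chi_3=(-1,1).$$
All other weights in these rows are at most $V_3=\frac7{18}$. In a row $d\ge3$ the largest weight is attained only at $(-1,d-1)$ and $(1-d,1)$, and all other weights are at most $V_{d+1}$. To four decimal places,
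$$V_3=0.3889,\quad V_4=0.1806,\quad V_5=0.1050,\quad V_6=0.0689,\quad V_7=0.0488.$$
We also have
\begin{equation}\label{e:V}
\begin{gathered}
\sum_{d\ge3}V_d=\frac{2\pi^2}3-\frac{11}2<1.0798,\qquad \sum_{2\mid d}V_d=\frac{\pi^2}3-2\log2=1.9035\ldots,\\
\sum_{d\equiv2\ (\mathrm{mod}\ 3)}V_d=\frac{8\pi^2}{27}-\frac{2\pi}{3\sqrt3}<1.7152.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:none}
If $\Lambda$ contains none of $\chi_1,\chi_2,\chi_3$, then $E<1.77$.
\end{lemma}

\begin{proof}
Adding the row maxima gives $E\le\frac79+\sum_{d\ge3}V_d<1.858$. If $\Lambda$ contains neither $(-1,2)$ nor $(-2,1)$, we save $V_3-V_4>0.2$.

Otherwise, by the symmetry, we may assume that $\Lambda=\Lambda(-2,M)$. By hypothesis $M\nmid4$ and $M\nmid5$. The weight $V_d$ occurs in row $d\ge3$ of $\Lambda$ only if $M\mid d-3$ or $M\mid2d-3$. This fails for $d=4$ and for at least one of $d=5,6$. So we save at least $(V_4-V_5)+(V_6-V_7)>0.095$.
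\end{proof}

The subgroups of $\Z^2$ containing $\chi_1$ are the $\Lambda(2,M)$, and those containing $\chi_3$ are the $\Lambda(-1,M)$. Put $\chi=\chi_1$ or $\chi=\chi_3$ accordingly. The points of $\Lambda$ which are not multiples of $\chi$ will be called \emph{side points}. There are none if $M=0$.

\begin{lemma}\label{l:line}
Let $\Lambda=\Lambda(h,M)$ with $h\in\{-1,2\}$. The multiples of $\chi$ contribute at most $\frac{\pi^4}{64}K(\ell(\chi))$ to $E$. For $M\ge1$ the side points have total weight less than $\pi^4/(2M^2)$.
\end{lemma}

\begin{proof}
We have $W(k\chi)=\frac32k^{-4}$ and $K(k\ell(\chi))\le K(\ell(\chi))$. The first claim follows from the Cauchy--Schwarz inequality and the Fourier series
$$\sum_{k\ge1}\frac{s(kt)^4}{k^4}=\pi^4\left(\frac{t^3}3-\frac{t^4}2\right)\le\frac{\pi^4}{96}\qquad(0\le t\le\tfrac12).$$

The map $(b,c)\mapsto(b,b-c)$ preserves $W$ and exchanges $\Lambda(2,M)$ with $\Lambda(-1,M)$, so for the second claim we may take $h=2$. Up to sign, the side points are $(d-J,2d-J)$, where $J$ is a positive multiple of $M$ and $d\in\Z\setminus\{0,J/2,J\}$. For these points
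$$W=\frac2{J^2}\left(\frac1{b^2}+\frac1{d^2}+\frac4{c^2}-\frac3{bd}\right).$$
The sum over $d$ equals $\frac{10\pi^2}{3J^2}-\frac{32}{J^4}$ for odd $J$ and $\frac{2\pi^2}{J^2}-\frac{72}{J^4}$ for even $J$. So the total weight is less than
$$\frac1{M^2}\left(\frac{10\pi^2}3\cdot\frac{\pi^2}8+2\pi^2\cdot\frac{\pi^2}{24}\right)=\frac{\pi^4}{2M^2}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}(ii)]
Take a profile with maximal $E$. By Lemmas \ref{l:low} and \ref{l:none} and the symmetry, we may assume that $\Lambda=\Lambda(h,M)$ with $h\in\{-1,2\}$. If $M=0$ or $M\ge14$, then Lemma \ref{l:line} gives
$$E\le\frac{\pi^4}{64}+\frac{\pi^4}{392}<\frac{7\pi^4}{384}.$$
Hence $1\le M\le13$.

Suppose that $|\theta|>15$. The points with $|b|\le2d$ then have $|\ell|\ge1$, so they contribute less than $0.19\sum_{d\ge1}V_d<0.78$. The other points have weight at most $\frac7{18}$ in row $1$ and at most $\frac32d^{-4}$ in row $d$, so they contribute less than $0.52$. This contradicts Lemma \ref{l:low}. The formula now follows from \eqref{e:E}.
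\end{proof}

\begin{proof}[Proof of Theorem \ref{t:num}(i)]
The lower bound follows from Lemma \ref{l:low}. Since $\sqrt{4.56}/\pi^2<0.2164$, it remains to show that $E<2.28$ for the lattices in Theorem \ref{t:exact}(ii).

Put $X=s(x)^2$ and $Y=s(y)^2$, so that $s(2x)^2=4X(1-X)$. We have
\begin{equation}\label{e:abs}
aX+\tfrac7{18}s(2x)^2\le\tfrac9{56}\left(a+\tfrac{14}9\right)^2,
\end{equation}
and in particular
\begin{equation}\label{e:abs2}
\tfrac32XY+\tfrac7{18}\max\{s(2x)^2,s(2y)^2\}<1.501.
\end{equation}
Note also that the points $2\chi,3\chi,\ldots$ have total weight less than $0.124$.

\medskip\noindent\emph{Case 1.} $h=2$ and $M\ne1,3$. Put $\rho=1-K(\ell(\chi_1))$. Row $d$ contains $d\chi_1$, so by Proposition \ref{p:K}(iii) its side points have total mass at most $\min\{1,d^2\rho\}$. Let $U_d$ be their largest weight, and put $R=\sum_{d\ge4}U_d$. By Lemma \ref{l:line},
$$E\le\frac{\pi^4}{64}(1-\rho)+\sum_{d=1}^3U_d\min\{1,d^2\rho\}+R.$$
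If $M$ is even, the points of $\Lambda$ in an even row have even coordinates, so $U_d\le V_{d/2}/16$ in such a row. From this, from \eqref{e:V} and from the form $(d-J,2d-J)$ of the side points, we get the following upper bounds.
$$\begin{array}{l|cccc}
&U_1&U_2&U_3&R\\ \hline
M\text{ even}&0.389&0.094&0.389&0.449\\
M\ge7\text{ odd}&0.069&0.043&0.181&0.691
\end{array}$$
In both lines the resulting bound is largest at $\rho=\frac19$. It gives $E<2.277$ and $E<2.253$, respectively.

Let $M=5$. Then $U_1<0.181$ and $U_2<0.389$. In row $3$ the point $(-2,1)$ contributes at most $\frac7{18}s(2x)^2$, and the other side points have weight less than $0.011$. In rows $5$ and $10$ all coordinates are divisible by $5$, whence $R<0.569$. Therefore
$$E<\tfrac32(1-\rho)X+\tfrac7{18}s(2x)^2+0.124(1-\rho)+0.181\rho+0.389\min\{1,4\rho\}+0.58.$$
This is piecewise linear in $\rho$, so it suffices to consider $\rho=0,\frac14,1$. There \eqref{e:abs} gives the bounds $2.21$, $2.27$ and $1.54$.

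\medskip\noindent\emph{Case 2.} $h=-1$ and $M\ne1,3$. If $M$ is even, then $\Lambda$ misses the odd rows, and $E<1.91$ by \eqref{e:V}.

Let $M$ be odd. The map $(b,c)\mapsto(-c,-b)$ splits the side points of each row into pairs of equal weight, so they contribute at most half of their total weight. For $M\ge7$ this gives $E\le\pi^4/64+\pi^4/196<2.02$.

For $M=5$, the point $\chi_3$ and the pair $(2,3),(-3,-2)$ together contribute less than $1.501$, by \eqref{e:abs2}. Hence
$$E<1.501+0.124+\left(\frac{\pi^4}{100}-\frac7{18}\right)<2.22.$$

\medskip\noindent\emph{Case 3.} $M=1$. Here $\ell=b+d\theta$, and by the symmetry we may assume that $\theta\le\frac12$. The masses of $\chi_1,\chi_2,\chi_3$ are
$$w_1=K(1+\theta),\qquad w_2=K(2-\theta)<0.048,\qquad w_3=K(1-2\theta).$$
If $\theta\ge0$, all points of row $1$ have $|\ell|\ge1$. This row then contributes less than $\frac7{18}\cdot0.19+\frac{10}9(w_1+w_2)<0.181$.

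Let $\frac14\le\theta\le\frac12$. Row $2$ contributes at most $\max\{\frac32XY,\frac7{18}\}$. By \eqref{e:abs2}, this row and the pair $(-1,2),(-2,1)$ together give less than $1.501$. The rest of row $3$ has $|\ell|\ge1$ and gives less than $0.19V_4<0.035$. In a row $d\ge8$, the points with $|b|=1$ or $|c|=1$ have $|\ell|\ge1$, and the others have weight at most $W(-2,d-2)<V_d/3$. Such a row gives less than $V_d/2$. Thus
$$E<0.181+1.501+0.035+\sum_{d=4}^7V_d+\frac12\sum_{d\ge8}V_d<2.27.$$

Let $0\le\theta\le\frac14$. Then $w_3\le K(\frac12)<0.406$, and
$$E<0.181+\tfrac7{18}+\tfrac{10}9\cdot0.406+1.08<2.11.$$

If $\theta\le0$, all points with $b<0$ have $|\ell|\ge1$. So $w_3<0.048$, and a row $d\ge3$ gives at most $V_{d+1}+0.19(V_d-V_{d+1})$. This is less than $0.221$ for $d=3$, and its sum over $d\ge3$ is less than $0.765$. For $-\frac12\le\theta\le0$ we have $w_1<0.406$, so
$$E<\tfrac79+\tfrac{10}9(w_1+w_2+w_3)+0.765<2.11.$$

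Finally, let $\theta\le-\frac12$ and put $\rho=1-w_1$. As in Case 1, the points of row $2$ other than $2\chi_1$ have total mass at most $4\rho$. So rows $1$ and $2$ give at most
$$\tfrac32-\tfrac{10}9\rho+\tfrac3{32}+\left(\tfrac7{18}-\tfrac3{32}\right)\min\{1,4\rho\}+\tfrac{10}9(w_2+w_3)<1.718.$$
In a row $d\ge4$, a point with $|\ell|<1$ has $b\ge2$, and hence weight at most $W(2,d+2)<V_d/4$. Such a row gives less than $0.4V_d$. Therefore $E<1.718+0.221+0.277<2.22$.

\medskip\noindent\emph{Case 4.} $M=3$. In a row $d\ge3$ the weights of the points of $\Lambda$ are at most $V_{d/3}/81$, $V_{d+1}$ or $V_d$, according as $d\equiv0,1,2\pmod3$. By \eqref{e:V} these rows contribute less than $0.481$. Apart from $\chi_1,\chi_2,\chi_3$, the points of $\Lambda$ have weight at most $0.105$ in row $1$ and less than $0.094$ in row $2$.

Put $\lambda=\ell(\chi_1)=(1+\theta)/3$. By the symmetry we may assume that $\lambda\le\frac12$. The masses of $\chi_1,\chi_2,\chi_3$ are $K(\lambda)$, $K(1-\lambda)$, $K(1-2\lambda)$. If $\lambda\le0$, then
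$$E<1.5+(0.094+1.5\cdot0.048)+0.481<2.15.$$
If $0\le\lambda\le\frac12$, the remaining points of $\Lambda$ in row $1$ have $|\ell|\ge1$. Hence
$$E<\tfrac32F(\lambda)+0.19\cdot0.105+0.094+0.481<\tfrac32F(\lambda)+0.595,$$
where
\begin{gather*}
F(\lambda)=XY\big(A+B(1-Y)+C(1-X)\big),\\
A=K(1-2\lambda),\qquad B=4K(\lambda),\qquad C=4K(1-\lambda).
\end{gather*}
Maximizing first over $Y$ and then over $X$ gives $F\le(A+B)^2/(4B)$ whenever $2C\le A+B$. This applies at $\lambda=0,\frac1{12},\ldots,\frac5{12}$ and yields the bounds
$$1,\quad0.996,\quad1,\quad1.026,\quad1.069,\quad1.096.$$
At $\lambda=\frac12$ the AM--GM inequality gives $F\le(A+B+C)^3/(27BC)<1.076$. By Proposition \ref{p:K}(iii),
$$F''\ge-\tfrac{8\pi^2}3XY(3-X-Y)\ge-\tfrac{8\pi^2}3.$$
So between these nodes $F\le1.096+\frac{8\pi^2}3\cdot\frac1{8\cdot12^2}<1.119$, and $E<2.274$.
\end{proof}

\section{Ternary polynomials: sum of absolute values}

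Theorem \ref{t:num}(ii) follows from Theorems \ref{t:exact}(i) and \ref{t:num}(i) and the next two lemmas, because $\frac{32}{375}+0.2164/\sqrt{10}<0.1538$.

\begin{lemma}
Every profile satisfies $\|H\|_1\le\frac{32}{375}+\|H\|_2/\sqrt{10}$.
\end{lemma}

\begin{proof}
The triangle $\Delta_t$ has area $t^2/2$, and $\mu$ has total variation at most $4$. So $\|H(t,\cdot)\|_1\le2t^2$. By \eqref{e:F} we have $H(1-t,\cdot)=1_{-\Delta_t}*\mu$, and this function obeys the same bound. Hence the range $t\notin[\frac25,\frac35]$ contributes at most $\frac43(\frac25)^3=\frac{32}{375}$ to $\|H\|_1$. By the Cauchy--Schwarz inequality, it remains to show that the range $t\in[\frac25,\frac35]$ carries at most half of $\|H\|_2^2$. We check this separately for each frequency $(b,c)$.

Let $i\le j<k=i+j$ be the numbers $|b|,|c|,|b-c|$ in increasing order. The squared modulus of the bracket in \eqref{e:F}, divided by its mean value $W(b,c)$, equals
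$$1+\frac{-jk\cos2\pi it-ik\cos2\pi jt+ij\cos2\pi kt}{i^2+ij+j^2}.$$
Put
$$I_m=\int_{2/5}^{3/5}\cos2\pi mt\,dt=(-1)^m\frac{\sin(\pi m/5)}{\pi m}.$$
For $i=j=1$ the share of $[\frac25,\frac35]$ is $\frac15+\frac13(I_2-4I_1)=0.49991\ldots$ Otherwise $j\ge2$ and $k\ge3$, so $-I_i<0.188$, $-I_j\le\frac1{3\pi}$ and $I_k\le\frac1{4\pi}$. The ratios of $jk$, $ik$, $ij$ to $i^2+ij+j^2$ are at most $1$, $\frac23$, $\frac13$. So the share is less than $\frac15+0.188+\frac2{9\pi}+\frac1{12\pi}<\frac12$.
\end{proof}

\begin{lemma}
There is a profile with $\|H\|_1>0.126$.
\end{lemma}

\begin{proof}
Take $\Lambda=\Lambda(2,3)$, $\eta=(\frac{14}{75},\frac{11}{75})$, $x=\frac12$ and $y=\frac12-\frac19$. Then $\ell(\chi_3)=-\frac1{25}$ and $\ell(\chi_1)=\frac{12}{25}$.

Average $H$ over the translations by $(3\tau,\tau,\tau)$, $\tau\in\T$. This does not increase the $L^1$ norm. In the bracket of \eqref{e:F}, the averaging keeps only the first term for $c=-b$, the second for $c=2b$, and the third for $b=2c$. Moreover $\widehat\mu(b,c)=0$ for even $b$. So the average equals $H_1(v-u)+H_2(u+2v-t)$, where
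$$H_1(w)=\sum_{k\text{ odd}}\frac{\widehat\mu(-k,k)}{4\pi^2k^2}e(kw),\qquad H_2(w)=\sum_{k\text{ odd}}\frac{\widehat\mu(k,2k)}{4\pi^2k^2}e(kw).$$
Let $T(w)=\frac14-|\langle w\rangle|=\sum_{k\text{ odd}}e(kw)/(\pi k)^2$ be the triangular wave. Then
\begin{align*}
H_1(w)&=\frac12\int_0^1\Big(T\big(w+\tfrac\tau{25}\big)+T\big(w+\tfrac19+\tfrac\tau{25}\big)\Big)d\tau,\\
H_2(w)&=\frac12\int_0^1\Big(T\big(w-\tfrac{12\tau}{25}\big)-T\big(w+\tfrac29-\tfrac{12\tau}{25}\big)\Big)d\tau.
\end{align*}
In particular $|H_2|\le\frac19$.

After a translation, $H_1$ is the convolution of $T$ with a symmetric probability measure supported in $[-0.08,0.08]$, of variance $\sigma^2=\frac1{4\cdot9^2}+\frac1{12\cdot25^2}$. This function is even, decreases on $[0,\frac12]$, and equals $T$ on $[0.08,0.42]$. We have $\int_{z-1/4}^{z+1/4}T=\frac1{16}-z^2$ for $|z|\le\frac14$, so $\|H_1\|_1=\frac18-2\sigma^2$. Since $H_1$ has slope $\pm1$ within distance $0.17$ of its two zeros, it follows that
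$$\int_\T|H_1(w)+a|\,dw=\frac18-2\sigma^2+2a^2\qquad(|a|\le\tfrac19).$$
The variables $v-u$ and $u+2v-t$ are uniform and independent. Therefore
$$\|H\|_1\ge\frac18-2\sigma^2+2\|H_2\|_2^2=\frac18-2\sigma^2+\frac4{\pi^4}\sum_{\substack{k\ge1\\ k\text{ odd}}}\frac{s(2k/9)^2K(12k/25)}{k^4}.$$
Here $2\sigma^2<0.00644$, and the terms $k=1,3$ contribute more than $0.007449$. Hence $\|H\|_1>0.126$.
\end{proof}

\end{document}
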